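\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the minimum support theorems\\ for the Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $U_{[i,j]}(n,q)$ be the sum of the eigenspaces of the Hamming graph $H(n,q)$ with eigenvalues $n(q-1)-qt$, $i\le t\le j$. Valyuzhenich and Vorob'ev determined the least size of the support of a nonzero function in this space for $i+j\le n$, $q\ge 3$ and for $i+j>n$, $q\ge 4$. They described the extremal functions in the first case, and for $i=j$, $q\ge 5$ in the second. We give a short self-contained proof of all these results. It rests on one inequality that holds for all values of the parameters and for any positive weights on the alphabet. The weights make it possible to reverse the spectrum of a uniform function without changing its support.
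\end{abstract}

\section{Introduction}

The difference of two perfect codes, or of two designs with the same parameters, can often be viewed as an eigenfunction of a graph. Lower bounds on supports of eigenfunctions therefore give lower bounds on the sizes of bitrades; see the survey \cite{SV}. For the Hamming graph $H(n,q)$ with $q\ge3$, the second largest eigenvalue was treated in \cite{V17}. Valyuzhenich and Vorob'ev \cite[Theorems 1 and 3]{VV} then found the minimum size of the support in $U_{[i,j]}(n,q)$ for $i+j\le n$, $q\ge3$ and for $i+j>n$, $q\ge4$. They also showed that the extremal functions are tensor products of elementary ones when $i+j\le n$, $q\ge3$ and when $i=j>\frac n2$, $q\ge5$. The remaining minima were found in \cite{V21}, where the case $q=3$ builds on \cite{VV}. The extremal functions for $q=2$ were described in \cite{V24}.

In this work we reprove both main theorems of \cite{VV}, including the characterizations, using only linear algebra. The argument is simpler in three places.

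\begin{enumerate}
\item The bound for $i+j\le n$ follows from one short induction that starts at $n=0$ (Lemma~\ref{bound}). The proof in \cite{VV} first shows that an extremal function is uniform, with different arguments for $q=3$ and $q>3$. It also needs a separate induction for $i=0$ and a base case from \cite{V17}. These steps disappear.
\item In the characterization we apply the induction hypothesis to the difference of two slices. This difference is independent of one of its variables, and a single count then splits off a factor in two variables (Lemma~\ref{tight}).
\item For $i+j>n$, the proof in \cite{VV} depends on an auxiliary theorem on uniform functions, which takes two more inductions. We show that this theorem is the first bound again, applied with other weights after division by a function without zeros (Lemma~\ref{uniform}).
\end{enumerate}

From \cite{VV} we keep the constructions, the reduction to slices, the notion of a uniform function and the treatment of non-uniform functions for $i+j>n$. All of these are given below with proofs. The estimate (\ref{main}) occurs in \cite[Lemma 6]{VV} for functions with $q-1$ equal slices. Dash, Nandakishore, Natarajan and Krishnan \cite[Section 3]{DNNK} proved an unweighted analogue over $\mathbb{F}_2$ of the inequality in Lemma~\ref{bound} for $q=3$, by a similar division into cases according to the number of nonzero slices. The model for Lemma~\ref{uniform} is the classical fact that multiplication by $(-1)^{x_1+\dots+x_n}$ reverses the spectrum of the hypercube, which is applied to the case $q=2$ in \cite{V24}.

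Section 2 fixes the notation, and Section 3 describes the extremal functions. Section 4 contains the reduction lemma. The cases $i+j\le n$ and $i+j>n$ are settled in Sections 5 and 6. Section 7 comments on the hypotheses.

\section{Basic definitions}

Throughout, $q\ge3$ and $\Sigma_q=\{0,1,\ldots,q-1\}$. The {\em Hamming graph} $H(n,q)$ joins two words of $\Sigma_q^n$ when they differ in exactly one position. We write $U_t(n,q)$ for its eigenspace with eigenvalue $n(q-1)-qt$, and we put $U_{[i,j]}(n,q)=U_i(n,q)\oplus\dots\oplus U_j(n,q)$ for $0\le i\le j\le n$.

Let $|f|$ be the number of nonzeros of $f:\Sigma_q^n\to\mathbb{R}$. We allow $n=0$, in which case $f$ is a real number. The {\em slices of $f$ in direction $r$} are the functions $f^r_k=f|_{x_r=k}$, $k\in\Sigma_q$, of the other $n-1$ variables. We write $f_k$ when the direction is fixed. Clearly
$$|f|=\sum_k|f_k|\qquad\text{and}\qquad |g|+|h|\ge|g-h|.$$
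A function is {\em uniform} if in every direction at least $q-1$ of its slices coincide.

Fix a {\em weight} $\mu:\Sigma_q\to(0,\infty)$, and call $u:\Sigma_q\to\mathbb{R}$ {\em balanced} if $\sum_k\mu(k)u(k)=0$. A {\em basic product} is a function $u_1(x_1)\cdots u_n(x_n)$ in which every factor is either balanced or equal to $1$. For any integers $a$ and $b$, possibly negative, let $V_n^\mu(a,b)$ be the span of the basic products with
\begin{center}
at least $a$ balanced factors and at least $b$ factors equal to $1$.
\end{center}
We omit the superscript when $\mu\equiv1$.

A function on $\Sigma_q$ is uniquely the sum of a constant and a balanced function. Taking tensor products, we split the space of functions on $\Sigma_q^n$ as $E_0\oplus\dots\oplus E_n$, where $E_t$ is spanned by the basic products with exactly $t$ balanced factors (the Efron--Stein decomposition \cite{ES}). Thus $V_n^\mu(a,b)$ is the direct sum of the $E_t$ with $a\le t\le n-b$. In particular, it is zero if $a+b>n$, and
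\begin{equation}\label{cap}
V_n^\mu(a-1,b)\cap V_n^\mu(a,b-1)=V_n^\mu(a,b).
\end{equation}

Let $\mu\equiv1$. The adjacency operator of $H(1,q)$ multiplies constants by $q-1$ and balanced functions by $-1$. That of $H(n,q)$ is the sum of these operators over the $n$ variables, so it multiplies $E_t$ by $(n-t)(q-1)-t=n(q-1)-qt$. Hence $E_t=U_t(n,q)$ and
\begin{equation}\label{UV}
U_{[i,j]}(n,q)=V_n(i,n-j).
\end{equation}

\section{Constructions of extremal functions}

Let $\delta_k$ be the indicator function of $k\in\Sigma_q$. The four families of elementary functions from \cite{VV} are as follows.
$$
\begin{array}{c|l|c|c}
\text{family}&\text{functions}&\text{contained in}&\text{nonzeros}\\ \hline
A_1&\delta_k(x)-\delta_m(y)&V_2(1,1)&2(q-1)\\
A_2&\delta_k(x)-\delta_m(x),\ k\ne m&V_1(1,0)&2\\
A_3&\text{the constant $1$ on $\Sigma_q$}&V_1(0,1)&q\\
A_4&\delta_k(x)&V_1(0,0)&1
\end{array}
$$
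For the first row, write the function as $(\delta_k(x)-\frac1q)-(\delta_m(y)-\frac1q)$.

We say that $f$ has {\em type} $(s_1,s_2,s_3)$ if it is a nonzero multiple of a product of $s_1$ functions from $A_1$, $s_2$ from $A_2$, $s_3$ from $A_3$ and any number from $A_4$, where each variable of $f$ belongs to exactly one factor. The functions of types $(i,0,n-i-j)$ and $(n-j,i+j-n,0)$ have $j-i$ factors from $A_4$. Up to a permutation of the variables, they are precisely the nonzero members of the classes $F_1(n,q,i,j)$ and $F_2(n,q,i,j)$ of \cite{VV}.

\begin{lemma}\label{constr}
A function on $\Sigma_q^n$ of type $(s_1,s_2,s_3)$ lies in $V_n(s_1+s_2,s_1+s_3)$ and has $2^{s_1+s_2}(q-1)^{s_1}q^{s_3}$ nonzeros.
\end{lemma}
\begin{proof}
In a product of functions of disjoint sets of variables, the parameters $a$ add, the parameters $b$ add, and the numbers of nonzeros multiply.
\end{proof}

\section{Reduction Lemma}

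The next statement is a weighted form of \cite[Lemmas 4 and 5]{VV}.

\begin{lemma}\label{red}
Let $f\in V_n^\mu(a,b)$ and $n\ge1$. The slices of $f$ in any direction have these properties:
\begin{enumerate}
\item $f_k\in V_{n-1}^\mu(a-1,b-1)$ for all $k$.
\item $f_k-f_m\in V_{n-1}^\mu(a-1,b)$ for all $k,m$.
\item $\sum_k\mu(k)f_k\in V_{n-1}^\mu(a,b-1)$.
\item If some slice is zero, then all slices lie in $V_{n-1}^\mu(a-1,b)$, and $\sum_k\mu(k)f_k\in V_{n-1}^\mu(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linearity, it suffices to check parts 1--3 for a basic product $f=w\cdot u(x_r)$, where $r$ is the direction. All the functions in question are then multiples of $w$. If $u=1$, then $w\in V_{n-1}^\mu(a,b-1)$ and the differences vanish. If $u$ is balanced, then $w\in V_{n-1}^\mu(a-1,b)$ and the weighted sum vanishes. Part 4 follows from parts 2 and 3 and from (\ref{cap}).
\end{proof}

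\section{Case $i+j\le n$}

The goal of this section is the first main theorem.

\begin{theorem}[{\cite[Theorem 1]{VV}}]\label{T1}
Let $q\ge3$ and $i+j\le n$. Every nonzero $f\in U_{[i,j]}(n,q)$ satisfies $|f|\ge2^i(q-1)^iq^{n-i-j}$, with equality if and only if $f$ has type $(i,0,n-i-j)$.
\end{theorem}

For integers $a$ and $b$ put
$$M(a,b)=\Bigl(2-\frac2q\Bigr)^{a}q^{b}.$$
With the abbreviation $e=M(a-1,b-1)$ we have
$$M(a-1,b)=qe,\qquad M(a,b)=qM(a,b-1)=2(q-1)e.$$
For a fixed weight $\mu$, call $f$ {\em $(a,b)$-tight} if $f\in V_n^\mu(a,b)$ and $|f|=M(a,b)$.

\begin{lemma}\label{bound}
For any weight $\mu$ and any integers $a,b$, every nonzero $f\in V_n^\mu(a,b)$ satisfies $|f|\ge M(a,b)$. If equality holds, then in each direction one of the following occurs:
\begin{itemize}
\item[\rm(A)] all slices are equal, and they are $(a,b-1)$-tight;
\item[\rm(B)] exactly one slice is nonzero, and it is $(a,b)$-tight;
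\item[\rm(C)] one slice $h$ has $(q-1)e$ nonzeros, the other slices are all equal to an $(a-1,b-1)$-tight function $g$, and $g-h$ is $(a-1,b)$-tight.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, then $a,b\le0$, so $M(a,b)\le1=|f|$. For $n\ge1$ fix a direction. Each estimate below is the induction hypothesis applied to a function from Lemma~\ref{red}.

\textbf{Case 1: all slices are equal.} They lie in $V_{n-1}^\mu(a,b-1)$ by Lemma~\ref{red}(3). So $|f|\ge qM(a,b-1)=M(a,b)$, and equality gives (A).

\textbf{Case 2: some slice is zero.} We use Lemma~\ref{red}(4). If at least two slices are nonzero, then $|f|\ge2qe>M(a,b)$. If only one is nonzero, then it lies in $V_{n-1}^\mu(a,b)$. So $|f|\ge M(a,b)$, and equality gives (B).

\textbf{Case 3: the slices are nonzero and not all equal.} For any $k,m$ with $f_k\ne f_m$, Lemma~\ref{red}(1,2) gives
\begin{equation}\label{main}
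|f|\ \ge\ |f_k-f_m|+\sum_{t\ne k,m}|f_t|\ \ge\ qe+(q-2)e\ =\ M(a,b).
\end{equation}
Suppose that $|f|=M(a,b)$. Since $M(a,b)>qe$, some slice $h=f_l$ has more than $e$ nonzeros. Equality in (\ref{main}) forces $l\in\{k,m\}$ whenever $f_k\ne f_m$, so the other slices are all equal to one function $g$. It also gives $|g|=e$ and $|g-h|=qe$. Finally, $|h|=|f|-(q-1)e=(q-1)e$, and (C) holds.
\end{proof}

\begin{lemma}\label{tight}
Let $\mu\equiv1$. If $f$ is $(a,b)$-tight, then $0\le a\le b$ and $f$ has type $(a,0,b-a)$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, then $a,b\le0$ and $M(a,b)=1$, so $a=b=0$ and the claim holds. Let $n\ge1$. If (A) or (B) occurs in some direction, then $f$ is the product of a tight slice and a function from $A_3$ or $A_4$, and the claim follows by induction. So assume that (C) occurs in every direction.

Take $g$ and $h=f_m^n$ from (C) in direction $n$. The induction hypothesis for $g$ gives $a\le b$. For $g-h$ it gives the type $(a-1,0,b-a+1)$, so $g-h$ has a factor from $A_3$, say in the variable $x_{n-1}$. Thus
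$$g-h=u(x_1,\ldots,x_{n-2}),$$
where $u$ has type $(a-1,0,b-a)$ and $|u|=|g-h|/q=e$.

Let $g_t$ and $h_t$ be the slices of $g$ and $h$ in direction $n-1$, so that $g_t-h_t=u$ for all $t$. By (C) for $f$ in direction $n-1$, there is a symbol $k$ such that for all $t\ne k$
$$e=|f_t^{n-1}|=(q-1)|g_t|+|h_t|\ \ge\ (q-2)|g_t|+|u|=(q-2)|g_t|+e.$$
Hence $g_t=0$ and $h_t=-u$ for $t\ne k$. These slices contain all $(q-1)e$ nonzeros of $h$, so $h_k=0$ and $g_k=u$. Therefore $g=u\cdot\delta_k(x_{n-1})$, and
$$f=g-(g-h)\cdot\delta_m(x_n)=u\cdot\bigl(\delta_k(x_{n-1})-\delta_m(x_n)\bigr)$$
has type $(a,0,b-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $f\in V_n(i,n-j)$ by (\ref{UV}), and $M(i,n-j)=2^i(q-1)^iq^{n-i-j}$. Lemma~\ref{bound} gives the bound, and Lemmas~\ref{tight} and~\ref{constr} give the characterization.
\end{proof}

\begin{corollary}
For $q\ge3$ and $i\le\frac n2$, the least support of a nonzero function in $U_i(n,q)$ has size $2^i(q-1)^iq^{n-2i}$. It is attained exactly by the functions of type $(i,0,n-2i)$.
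\end{corollary}

\section{Case $i+j>n$}

We begin with uniform functions, for which the parameters $a$ and $b$ can be interchanged. The following lemma contains \cite[Theorem 2]{VV}.

\begin{lemma}\label{uniform}
Every nonzero uniform $f\in V_n(a,b)$ satisfies $|f|\ge M(b,a)$.
\end{lemma}
\begin{proof}
After renaming the symbols in each coordinate, we have $f^r_1=\dots=f^r_{q-1}$ for all $r$. Let $\varphi=q\delta_0-1$. This function takes the two nonzero values $q-1$ and $-1$, and $\sum_k\varphi(k)=0$. Since $f(x)$ depends only on the two-valued quantities $\varphi(x_1),\ldots,\varphi(x_n)$, it is a multilinear polynomial in them:
$$f(x)=\sum_{S\subseteq\{1,\ldots,n\}}c_S\prod_{r\in S}\varphi(x_r).$$
The terms with $|S|=t$ add up to the component of $f$ in $E_t$, so the sum can be restricted to $a\le|S|\le n-b$. The function
$$\frac{f(x)}{\varphi(x_1)\cdots\varphi(x_n)}=\sum_{a\le|S|\le n-b}c_S\prod_{r\notin S}\frac1{\varphi(x_r)}$$
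has the same support as $f$. It lies in $V_n^\mu(b,a)$ for the weight $\mu=\varphi^2$, because $1/\varphi$ is balanced for this weight. Now apply Lemma~\ref{bound}.
\end{proof}

We can now prove the second main theorem.

\begin{theorem}[{\cite[Theorem 3]{VV}}]\label{T2}
Let $q\ge4$ and $i+j>n$. Every nonzero $f\in U_{[i,j]}(n,q)$ satisfies $|f|\ge2^i(q-1)^{n-j}$, and the functions of type $(n-j,i+j-n,0)$ attain this bound. If $q\ge5$ and $i=j$, then no other functions attain it.
\end{theorem}
\begin{proof}
The functions of this type attain the bound by Lemma~\ref{constr}. In view of (\ref{UV}), it remains to prove the following for $a\ge b\ge0$ and $N=2^a(q-1)^b$:
\begin{quote}
every nonzero $f\in V_n(a,b)$ satisfies $|f|\ge N$; if $q\ge5$, $a+b=n$ and $|f|=N$, then $f$ has type $(b,a-b,0)$.
\end{quote}
We use induction on $a-b$. For $a=b$ we have $N=M(a,b)$, and Lemmas~\ref{bound} and~\ref{tight} apply. Let $a>b$. If $f$ is uniform, then Lemma~\ref{uniform} gives $|f|\ge2^b(q-1)^bq^{a-b}>N$.

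Otherwise, fix a direction in which no $q-1$ slices coincide. There are four distinct symbols $k,m,s,t$ with $f_k\ne f_m$ and $f_s\ne f_t$. Indeed, start with any two different slices. If the remaining $q-2\ge2$ slices are not all equal, they contain a second pair. If they are all equal, they differ from both chosen slices, and we pair each chosen slice with its own remaining one. By Lemma~\ref{red}(2) and the induction hypothesis,
$$|f|\ \ge\ |f_k|+|f_m|+|f_s|+|f_t|\ \ge\ |f_k-f_m|+|f_s-f_t|\ \ge\ \frac N2+\frac N2=N.$$

Suppose now that $q\ge5$, $a+b=n$ and $|f|=N$. Then a fifth slice exists and is zero. By Lemma~\ref{red}(4), all slices lie in $V_{n-1}(a-1,b)$, so each nonzero slice has at least $N/2$ nonzeros. By the same lemma, their sum lies in $V_{n-1}(a,b)=\{0\}$. Hence there are exactly two nonzero slices, $u$ and $-u$, and $|u|=N/2$. Thus $f$ is the product of $u$ and a function from $A_2$. By induction $u$ has type $(b,a-1-b,0)$, so $f$ has type $(b,a-b,0)$.
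\end{proof}

\begin{corollary}
For $q\ge4$ and $i>\frac n2$, the least support of a nonzero function in $U_i(n,q)$ has size $2^i(q-1)^{n-i}$. For $q\ge5$ it is attained exactly by the functions of type $(n-i,2i-n,0)$.
\end{corollary}

\section{Discussion}

\textbf{Remark 1.} Lemma~\ref{bound} is more general than the bound of Theorem~\ref{T1}, and this is what shortens the proof. Since $a$ and $b$ are arbitrary integers, the induction never leaves the range of the statement, and no boundary cases arise. Since the weight is arbitrary, the lemma still applies after the division in Lemma~\ref{uniform}. In the binary case every function is uniform, $\varphi(x)=(-1)^x$ and $\varphi^2\equiv1$, so this division becomes the usual symmetry of the spectrum of the hypercube.

\textbf{Remark 2.} Each restriction on $q$ in Theorem~\ref{T2} is used once: $q\ge4$ provides two disjoint pairs of slices, and $q\ge5$ provides a fifth slice. The condition $i=j$ serves only to make the sum of the slices vanish. The three examples in \cite[Section 7]{VV} show that none of these hypotheses can be dropped.

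\end{document}
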